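# Matrix-valued Hardy-weights and Carleson measures: sharp dependence on the dimension in the criteria of Maz'ya and Stegenga

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p<N$, and let $G$ be a $d\times d$ matrix-valued function on $\mathbb R^N$. Consider the Hardy-type inequality
$$\int|Gu|^p\,d\mu\le C\int|\nabla u|^p\,dx,\qquad u\in C_c^\infty(\mathbb R^N;\mathbb R^d).$$
We prove that its best constant is at most $C_{N,p}(\log(d+1))^{\max\{p-1,\,p/2\}}$ times the constant in Maz'ya's capacitary condition, and that this order is attained. We also show that the corresponding factor in the Carleson embedding theorem for the Dirichlet spaces $\mathcal D_\alpha$, $0\le\alpha<1$, has exact order $\log(d+1)$. In particular, the criteria of Maz'ya and Stegenga both fail for operator-valued weights.

*2020 Mathematics Subject Classification.* Primary 46E35; Secondary 26D10, 30H25, 31C15.

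## 1. Introduction

Let $1<p<N$, let $\mu$ be a Radon measure on $\mathbb R^N$, and let $G\in L^p_{\rm loc}(\mu;\mathbb R^{d\times d})$. We call $G$ a *Hardy-weight* if
$$\int_{\mathbb R^N}|Gu|^p\,d\mu\le C\int_{\mathbb R^N}|\nabla u|^p\,dx\qquad\forall u\in C_c^\infty(\mathbb R^N;\mathbb R^d),\tag{1.1}$$
where $|\nabla u|^2=\sum_{i,j}|\partial_iu_j|^2$. The best constant is denoted by $\mathcal B(G)$. For $p=2$, (1.1) expresses the nonnegativity of the Schrödinger system $-\Delta-C^{-1}G^TG\,\mu$. We write
$$q:=\max\{p,2\},\qquad\beta:=p/q'=\max\{p-1,p/2\},\qquad L_d:=\log(d+1).$$

For $d=1$, Maz'ya [10, Chapter 2] described the Hardy-weights by means of the capacity
$$\operatorname{Cap}_p(K):=\inf\Big\{\int|\nabla\phi|^p\,dx\ \Big|\ \phi\in C_c^\infty(\mathbb R^N),\ \phi\ge1\text{ on }K\Big\}.$$
For matrices his condition reads as follows.

**Definition 1.1.** The *Maz'ya constant* $\mathcal M(G)$ is the least $M\in[0,\infty]$ such that
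$$\int_K|Ge|^p\,d\mu\le M\operatorname{Cap}_p(K)$$
for all compact sets $K$ and all unit vectors $e\in\mathbb R^d$.

Applying the scalar theorem to each component of $u$ gives
$$\mathcal M(G)\le\mathcal B(G)\le C_p\,d^{\beta}\mathcal M(G).\tag{1.2}$$
Our first goal is to find the true dependence on $d$. This also decides whether the criterion holds for functions with values in a Hilbert space.

The same question has a long history for Carleson's embedding theorem in the Hardy space $H^2$. Nazarov, Treil and Volberg [13] showed that this theorem fails for operator-valued measures. Nazarov, Pisier, Treil and Volberg [12] found that the exact loss in the squared norm is $L_d^2$; see also [8, 15]. For Bergman spaces there is no loss, as shown by Constantin and Găvruţa [4]. With matrix weights on both sides, the bounds obtained in [5, 18] are powers of $d$. In the Sobolev and Dirichlet spaces, where the scalar criterion involves capacities of arbitrary sets, we know of no earlier upper bound better than the componentwise one, and of no unbounded lower bound.

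It turns out that the correct estimate is (1.2) with $d$ replaced by its logarithm.

**Theorem 1.2.** *Let $1<p<N$. There exist $c,C>0$, depending only on $N$ and $p$, such that for every $d\in\mathbb N$:*

*(i) $\mathcal M(G)\le\mathcal B(G)\le CL_d^\beta\,\mathcal M(G)$ for all $\mu$ and $G$.*

*(ii) For $\mu=dx$ there is a nonzero, bounded, compactly supported $G$ of rank at most one with $\mathcal B(G)\ge cL_d^\beta\,\mathcal M(G)$.*

The obstacle in (i) is that the hypothesis concerns constant directions only, and truncating $|u|$ gives no control of the direction of $u$. We truncate instead a Wolff potential of the weight, and use this potential as a time variable along the branches of a tree. A reproducing formula with a delay then expresses $u$ through vectors that are constant on whole subtrees. Only about $L_d$ dyadic time scales contribute.

Our second goal is the analogous problem in the unit disc $\mathbb D$. Let $\mathcal D_\alpha$ be the space of holomorphic functions with
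$$\|f\|_\alpha^2\asymp|f(0)|^2+\int_{\mathbb D}|f'(z)|^2(1-|z|^2)^\alpha\,dA(z)<\infty.$$
Thus $\mathcal D_0$ is the Dirichlet space, $\mathcal D_1=H^2$, and $\alpha>1$ gives the weighted Bergman spaces. Let $W$ be a finite, positive semidefinite $d\times d$ matrix-valued measure on $\mathbb D$. Denote by $\mathcal B_\alpha(W)$ the best constant in
$$\int_{\mathbb D}\langle dW f,f\rangle\le C\|f\|_\alpha^2,\qquad f\in\mathcal D_\alpha\otimes\mathbb C^d.$$
Denote by $\mathcal M_\alpha(W)$ the best constant for the functions $f=\phi e$ with $\phi\in\mathcal D_\alpha$ and $e\in\mathbb C^d$. For $0\le\alpha<1$, the latter is described by Stegenga's capacitary condition [16] for the scalar measures $\langle We,e\rangle$.

**Theorem 1.3.** *Let $0\le\alpha<1$. Then, with constants depending only on $\alpha$,*
$$\sup_{W\ne0}\frac{\mathcal B_\alpha(W)}{\mathcal M_\alpha(W)}\asymp L_d\qquad\forall d\in\mathbb N.$$

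Together with [4, 12], this shows that the loss is $L_d$ for $0\le\alpha<1$, is $L_d^2$ for $\alpha=1$, and is bounded for $\alpha>1$.

**Remarks 1.4.** (i) Both criteria fail for $\ell^2$-valued functions. By Theorem 1.2(ii), there are $G_n$ with $\mathcal M(G_n)=2^{-n}$ and $\mathcal B(G_n)\ge n$. Translate them so that their supports are disjoint and tend to infinity. Then $G=\sum G_n$ has $\mathcal M(G)\le1$ and $\mathcal B(G)=\infty$. In the disc, take a direct sum of measures with $\mathcal M_\alpha(W_n)=1$ and $\mathcal B_\alpha(W_n)\ge n$.

(ii) The logarithmic bound does not hold for all Dirichlet forms. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, and consider the form $\int(|\nabla u|^2+|u|^2)\,d\gamma$ with $W=(x\otimes x)\gamma$. Integration by parts bounds the scalar constants by $4$, while $u(x)=x$ shows that the vector constant is at least $(d+2)/2$.

## 2. Preliminaries

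### 2.1. Notation

- Constants $c,C$, and those implicit in $\asymp$, may depend on $N$ and on the exponents, but never on $d$.
- For a cube $Q$, we write $\ell(Q)$ for its side, $|Q|$ for its volume, and $\langle f\rangle_Q$ for the mean of $f$ on $Q$. Cubes are half-open.
- In a rooted tree, $\hat Q$ is the parent of $Q$, and $x\le Q$ means that $x$ is $Q$ or a descendant of $Q$.

Scalar $L^p$ estimates will be transferred to $\mathbb R^d$-valued functions, with the same constant, through the identity
$$|y|^p=a_{p,d}\int_{S^{d-1}}|\langle y,e\rangle|^p\,de,\qquad y\in\mathbb R^d.\tag{2.1}$$

### 2.2. Classical inequalities

We use the following known results.

**(a)** [10, Chapter 2] If a Radon measure $\sigma$ satisfies $\sigma(K)\le\operatorname{Cap}_p(K)$ for all compact $K$, then $\int|\phi|^p\,d\sigma\le C_p\|\nabla\phi\|_p^p$ for all $\phi\in C_c^\infty(\mathbb R^N)$.

**(b)** [10, Section 1.4] If $1<p<N$ and $m\in\{N-1,N\}$, then $\|\phi\|_{L^{mp/(N-p)}(\mathbb R^m)}\le C\|\nabla\phi\|_{L^p(\mathbb R^N)}$ for all $\phi\in C_c^\infty(\mathbb R^N)$.

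**(c)** For $2\le r<\infty$, Burkholder's square function inequality [3] implies that martingale differences $D_j$ satisfy
$$c_r\Big(\sum\|D_j\|_r^r\Big)^{1/r}\le\Big\|\sum D_j\Big\|_r\le C_r\Big(\sum\|D_j\|_r^2\Big)^{1/2}.$$

**(d)** [6, Theorem 6.36] Let $1<a<\infty$, $1<t_1<t_2<\infty$ and $1/t_1+1/a=1+1/t_2$. If a kernel has weak $L^a$ norm at most $1$ in each variable, then its integral operator maps $L^{t_1}$ to $L^{t_2}$, with a bound depending only on the exponents.

### 2.3. Second differences

Let $\varphi=\chi_{(0,1]}-\chi_{(1,2]}$. For a function $F$ of $t\in\mathbb R$ and $h>0$, set
$$F_h(t):=\frac1h\int\varphi\Big(\frac{t-t'}h\Big)F(t')\,dt'=\frac{U(t)-2U(t-h)+U(t-2h)}h,\qquad U'=F.\tag{2.2}$$
Note that $F_h(t)$ depends only on the restriction of $F$ to $(-\infty,t]$.

Let $T$ be a finite set with weights $\nu_x\ge0$. For $F:T\times\mathbb R\to\mathbb R^d$, apply (2.2) in the second variable and put
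$$\|F\|:=\Big(\sum_x\nu_x\int|F(x,t)|^p\,dt\Big)^{1/p},\qquad[F]:=\Big(\int_0^\infty\|F_h\|^q\,\frac{dh}h\Big)^{1/q}.$$

**Lemma 2.1.** *For $1<p<\infty$ we have $[F]\le C_p\|F\|$.*

*Proof.* For a single scalar function this is the embedding $\dot W^{1,p}(\mathbb R)\subset\dot B^1_{p,q}(\mathbb R)$, which follows by scaling from [17, Chapter V, Theorem 5]. Apply it to each function $\langle F(x,\cdot),e\rangle$. Since $[F]^p$ is the norm of $h\mapsto\|F_h\|^p$ in $L^{q/p}(dh/h)$ and $q\ge p$, the claim follows from (2.1) and Minkowski's inequality. ∎

## 3. Hardy-weights on trees

Let $1<p<\infty$ and let $T$ be a finite rooted tree. Each vertex $x$ carries a number $c_x>0$ and a seminorm $\rho_x$ on $\mathbb R^d$. For functions on $T$, write
$$\mathcal I\xi(x):=\sum_{Q\ge x}\xi_Q,\qquad\|u\|_\rho:=\Big(\sum_x\rho_x(u(x))^p\Big)^{1/p}.$$
In this section we assume
$$\textbf{(H)}\qquad\sum_x\rho_x(e)^p|\mathcal I\phi(x)|^p\le\sum_Qc_Q|\phi_Q|^p\quad\text{for all }|e|=1\text{ and }\phi:T\to\mathbb R.$$

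**Theorem 3.1.** *Under* (H), *every $\xi:T\to\mathbb R^d$ satisfies*
$$\|\mathcal I\xi\|_\rho^p\le C_pL_d^\beta\sum_Qc_Q|\xi_Q|^p.$$

We may assume that $\rho_x\ne0$ at every leaf. Indeed, for small $\delta>0$, the family equal to $\delta|\cdot|$ on the leaves and to $0$ elsewhere satisfies (H). So do its convex combinations with $\rho$, and we can pass to the limit.

Define
$$\nu_x:=\max_{|e|=1}\rho_x(e)^p,\quad\nu(Q):=\sum_{x\le Q}\nu_x,\quad\tau_Q:=\Big(\frac{\nu(Q)}{c_Q}\Big)^{\frac1{p-1}},\quad P_x:=\sum_{Q\ge x}\tau_Q.$$
The function $P$ is the discrete Wolff potential of $\nu$ (cf. [9]). As in the tilings associated with electrical networks [2], we assign to $Q$ the interval $J_Q:=(P_Q-\tau_Q,P_Q]$. Then:

- for each $x$, the intervals $J_Q$ with $Q\ge x$ partition $(0,P_x]$;
- for each $t>0$, the subtrees $\{x\le R\}$ with $t\in J_R$ partition $\{x\mid P_x\ge t\}$.

To $\xi$ we associate
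$$F:=\sum_QF^Q,\qquad F^Q(x,t):=\chi_{\{x\le Q\}}\,\chi_{J_Q}(t)\,\xi_Q/\tau_Q.\tag{3.1}$$
Since $\nu(Q)\tau_Q^{1-p}=c_Q$ and the $F^Q$ have disjoint supports,
$$\mathcal I\xi(x)=\int F(x,t)\,dt,\qquad\|F^Q\|^p=c_Q|\xi_Q|^p,\qquad\|F\|^p=\sum_Qc_Q|\xi_Q|^p.\tag{3.2}$$

We first derive a tail estimate of Muckenhoupt type [11], by applying Maz'ya's truncation to $P$.

**Lemma 3.2.** *Let $t\in J_R$, $h>0$, and $E(R,t,h):=\{x\le R\mid P_x\ge t+h\}$. Then for all $y\in\mathbb R^d$,*
$$\sum_{x\in E(R,t,h)}\rho_x(y)^p\le\omega(h)^p\,h^{1-p}\,\nu(R)\,|y|^p,\qquad\omega(h):=\min\Big\{h,\ 1,\ \frac{4d^{2p'}}h\Big\}^{1/p'}.$$

*Proof.* Let $|y|=1$ and $E=E(R,t,h)$. The sum is at most $\sum_E\nu_x\le\nu(R)$, which is the first of the three bounds.

Let $\phi_Q$ be the length of $J_Q\cap(t,t+h]$ for $Q\le R$, and let $\phi_Q=0$ otherwise. Then $0\le\mathcal I\phi\le h$, and $\mathcal I\phi=h$ on $E$. Since $\phi_Q\le\tau_Q$,
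$$\sum_Qc_Q\phi_Q^p\le\sum_{Q\le R}\nu(Q)\phi_Q=\sum_{x\le R}\nu_x\,\mathcal I\phi(x)\le h\,\nu(R).$$
Hence (H) gives $\sum_E\rho_x(y)^p\le h^{1-p}\nu(R)$, which is the second bound.

For the standard basis $(e_i)$ we have $\nu_x^{1/p}\le\sum_i\rho_x(e_i)$. The second bound therefore yields
$$\sum_{x\in E(R,t,h)}\nu_x\le d^ph^{1-p}\nu(R).\tag{3.3}$$
Consider the vertices $R'\le R$ with $t+h/2\in J_{R'}$. Their subtrees partition $E(R,t,h/2)$, and the sets $E(R',t+h/2,h/2)$ partition $E$. Using (3.3) twice, we get
$$\sum_E\nu_x\le\big(d^p(h/2)^{1-p}\big)^2\nu(R),$$
which is the third bound. ∎

**Proposition 3.3.** *With $F$ as in* (3.1), *we have $\|\mathcal I\xi\|_\rho\le C_pL_d^{1/q'}[F]$.*

*Proof.* We use a one-sided form of Calderón's reproducing formula. The function $\eta:=\chi_{[1,2]}*\varphi$ is supported in $[1,4]$, and
$$\kappa:=\int_0^\infty\eta(r)\frac{dr}r=\int_1^2\!\!\int_0^1\Big(\frac1{a+b}-\frac1{a+b+1}\Big)db\,da>0.$$
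Put
$$u_h(x):=\int_{P_x-2h}^{P_x-h}F_h(x,t)\,dt=\int\eta\Big(\frac{P_x-t}h\Big)F(x,t)\,dt.$$
Since $F(x,t)=0$ for $t>P_x$, Fubini's theorem and (3.2) give
$$\mathcal I\xi=\frac1\kappa\int_0^\infty u_h\,\frac{dh}h.\tag{3.4}$$

We have $F_h(x,t)=0$ for $t\le0$. By Hölder's inequality,
$$\|u_h\|_\rho^p\le h^{p-1}\int_0^\infty\sum_{R:\,t\in J_R}\ \sum_{x\in E(R,t,h)}\rho_x\big(F_h(x,t)\big)^p\,dt.$$
If $t\in J_R$ and $x\le R$, then $F(x,\cdot)=F(R,\cdot)$ on $(-\infty,t]$. Thus $F_h(x,t)=F_h(R,t)$ is the same vector for all $x\le R$, and Lemma 3.2 applies:
$$\|u_h\|_\rho^p\le\omega(h)^p\int_0^\infty\sum_{R:\,t\in J_R}\nu(R)|F_h(R,t)|^p\,dt\le\omega(h)^p\|F_h\|^p.$$
Finally,
$$\int_0^\infty\omega(h)^{q'}\frac{dh}h=\log(4d^{2p'})+\frac{2p'}{q'}\le C_pL_d,$$
so (3.4) and Hölder's inequality complete the proof. ∎

*Proof of Theorem 3.1.* Combine Proposition 3.3, Lemma 2.1 and (3.2). ∎

## 4. The upper bound in $\mathbb R^N$

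We prove the upper bound for all Riesz potentials $I_sf(x)=\int|x-y|^{s-N}f(y)\,dy$.

**Theorem 4.1.** *Let $1<p<\infty$ and $0<s<N/p$. Assume that*
$$\int|Ge|^p(I_sf)^p\,d\mu\le\|f\|_p^p\qquad\text{for all }|e|=1\text{ and }0\le f\in C_c^\infty(\mathbb R^N).\tag{4.1}$$
*Then $\int|G\,I_sf|^p\,d\mu\le CL_d^\beta\|f\|_p^p$ for all $f\in(L^p\cap L^\infty)(\mathbb R^N;\mathbb R^d)$.*

*Proof.* Fix a cube $Q_0$, and let $T$ be the tree of its dyadic subcubes down to a fixed generation. Set $c_Q=\ell(Q)^{N-sp}$. For a leaf $x$, let $\rho_x(y)^p=\int_x|Gy|^p\,d\mu$, and let $\rho_x=0$ at the other vertices.

**Step 1: (H) holds up to a constant factor.** Let $\sigma=|Ge|^p\mu$, and let $g\ge0$ with $\|g\|_{L^{p'}(\sigma)}\le1$. By (4.1) and duality, $\|I_s(g\sigma)\|_{p'}\le1$. Write $g_Q=\int_Qg\,d\sigma$. We have
$$c_Q^{1-p'}=|Q|\,\ell(Q)^{(s-N)p'},\qquad\sum_{Q\ni x,y}\ell(Q)^{s-N}\le C|x-y|^{s-N}.$$
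Therefore
$$\sum_Qc_Q^{1-p'}g_Q^{p'}\le\int\Big(\sum_Q\ell(Q)^{s-N}g_Q\chi_Q\Big)^{p'}dx\le C\|I_s(g\sigma)\|_{p'}^{p'}\le C.$$
By Hölder's inequality, $\sum|\phi_Q|g_Q\le C(\sum c_Q|\phi_Q|^p)^{1/p}$. Taking the supremum over $g$ proves the claim. Dividing $G$ by a constant, we may assume (H).

**Step 2: the dyadic operator.** We claim that $\mathcal Rf:=\sum_{Q\in T}\ell(Q)^s\langle f\rangle_Q\chi_Q$ satisfies
$$\int_{Q_0}|G\,\mathcal Rf|^p\,d\mu\le CL_d^\beta\int_{Q_0}|f|^p\,dx.\tag{4.2}$$
As in Section 3, we may assume that $\rho_x\neq0$ on the leaves. Put $f_{Q_0}=\langle f\rangle_{Q_0}$, and $f_Q=\langle f\rangle_Q-\langle f\rangle_{\hat Q}$ for $Q\ne Q_0$. Since $\langle f\rangle_Q=\sum_{Q'\supseteq Q}f_{Q'}$, the value of $\mathcal Rf$ on a leaf $x$ is $\mathcal I\xi(x)$, where
$$\xi_Q=f_Q\,\ell(Q)^s\sum_{j=0}^{m(Q)}2^{-js}$$
and $m(Q)$ is the number of generations below $Q$. In particular,
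$$|\xi_Q|\le C\ell(Q)^s|f_Q|,\qquad c_Q|\xi_Q|^p\le C|Q||f_Q|^p.\tag{4.3}$$

If $p\ge2$, then $\sum|Q||f_Q|^p\le C\int_{Q_0}|f|^p$ by (c) and (2.1), and (4.2) follows from Theorem 3.1. If $p<2$, then (4.2) follows from Proposition 3.3 and the estimate $[F]\le C\|f\|_{L^p(Q_0)}$, which is Lemma A.1 in the Appendix.

**Step 3: averaging.** We average over grids, as in [7, 14]. Fix $n\in\mathbb N$. Choose a side $r\in[2^n,2^{n+1})$ with law $dr/(r\log2)$. Tile $\mathbb R^N$ by cubes of side $r$, translate the tiling by a uniform vector in $[0,r)^N$, and apply a uniform orthogonal transformation. In each tile, form $\mathcal R$ using the generations $0,\dots,2n$.

The expectation of the resulting operator is convolution with
$$K_n(x)=\frac1{\log2}\int_{2^{-n}}^{2^{n+1}}t^{s-N}\Lambda(|x|/t)\,\frac{dt}t,$$
where $\Lambda(r)$ is the mean of $\prod_i(1-|y_i|)_+$ over the sphere $|y|=r$. Summing (4.2) over the tiles and using Jensen's inequality, we get
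$$\int|G(K_n*f)|^p\,d\mu\le CL_d^\beta\|f\|_p^p.$$
As $n\to\infty$, $K_n(x)$ increases to $c|x|^{s-N}$ with $0<c<\infty$. Since $I_s|f|$ is finite everywhere, $K_n*f\to cI_sf$ pointwise. Fatou's lemma concludes the proof. ∎

*Proof of Theorem 1.2(i).* The first inequality follows by taking $u=\phi e$. For the second, we may assume that $\mathcal M(G)=1$.

For scalar $f\in C_c^\infty$, the function $I_1f$ is smooth and is $O(|x|^{1-N})$ at infinity. The boundedness of the Riesz transforms [17, Chapters II–III] gives $\|\nabla I_1f\|_p\le C\|f\|_p$. Applying (a) to cutoffs of $I_1f$, we obtain (4.1) for $s=1$, up to a constant factor.

Every $u\in C_c^\infty(\mathbb R^N;\mathbb R^d)$ equals $I_1f$ with $f=c_N(-\Delta)^{1/2}u\in L^p\cap L^\infty$. The Riesz transforms and (2.1) give $\|f\|_p^p\le C\sum_i\|\partial_iu\|_p^p$. It remains to apply Theorem 4.1. ∎

## 5. Sharpness in $\mathbb R^N$

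As in [13], our examples have rank one. Each dyadic cube receives its own direction.

*Proof of Theorem 1.2(ii).* For $d<2^N$ it suffices that $\mathcal B\ge\mathcal M$. Otherwise, let $n=\lfloor N^{-1}\log_2d\rfloor$, so that $n\asymp L_d$.

Take $m=N$ if $p\le2$, and $m=N-1$ if $p>2$. Define $r$ and $a$ by
$$\frac1r=\frac1p-\frac{N-p}{mp},\qquad a=\frac mr.$$
In the first case $r=N$ and $a=1$. In the second, $N\ge3$, $r=(N-1)p'$ and $a=1/p'$. In both cases $r\ge2$.

Let $Q$ run over the dyadic subcubes of $[0,1)^m$ of generations $0,\dots,n-1$. There are at most $d$ of them, so we can choose orthonormal vectors $e_Q\in\mathbb R^d$. Bisect $Q$ in the first coordinate, and let $h_Q$ be $1$ on the left half, $-1$ on the right half, and $0$ outside $Q$. Define
$$v:=\sum_Q\ell(Q)^{-a}h_Q\,e_Q\qquad\text{on }\mathbb R^m.$$

For a unit vector $e$, write $\langle v,e\rangle=\sum_jD_j$ according to generations. The $D_j$ are martingale differences, and
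$$\|D_j\|_r=\Big(\sum_{\ell(Q)=2^{-j}}|\langle e_Q,e\rangle|^r\Big)^{1/r}\le\Big(\sum_{\ell(Q)=2^{-j}}|\langle e_Q,e\rangle|^2\Big)^{1/2}.$$
By (c), $\|\langle v,e\rangle\|_r\le C$. Hölder's inequality and (b) now give
$$\int_{\mathbb R^m}|\langle v,e\rangle|^p|\phi|^p\le C\int_{\mathbb R^N}|\nabla\phi|^p\qquad\forall\phi\in C_c^\infty(\mathbb R^N).\tag{5.1}$$

Fix a nonzero $0\le\psi\in C_c^\infty\big((0,\tfrac12)\times(0,1)^{m-1}\big)$, and let $\psi_Q$ be its copy on $Q$, obtained by rescaling the variable. Then $h_Q\psi_Q=\psi_Q$. We shall choose $u\in C_c^\infty(\mathbb R^N;\mathbb R^d)$ equal to $\sum\ell(Q)^a\psi_Qe_Q$ on $\mathbb R^m$. For such $u$ we have $\langle v,u\rangle=\sum\psi_Q$, and Jensen's inequality on the unit cube gives
$$\int_{\mathbb R^m}|\langle v,u\rangle|^p\ge\Big(n\int\psi\Big)^p=cn^p.\tag{5.2}$$

**Case 1: $p\le2$.** Here $u$ is already defined on $\mathbb R^N$. By orthogonality, $|\nabla u|^2\le Cn$, so $\int|\nabla u|^p\le Cn^{p/2}$. Let $G(x)y=\langle v(x),y\rangle e_1$. By (5.1) and (5.2), $\mathcal M(G)\le C$ and $\mathcal B(G)\ge cn^{p/2}$.

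**Case 2: $p>2$.** Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=1$, and set
$$u(x',x_N)=\sum_Q\ell(Q)^a\,\psi_Q(x')\,\zeta\big(x_N/\ell(Q)\big)\,e_Q.$$
Generation $j$ contributes at most $C2^{j/p}\chi_{\{|x_N|<2^{-j}\}}$ to $|\nabla u|$. Hence $|\nabla u|^p\le C\min\{|x_N|^{-1},2^n\}$ on the support of $u$, and $\int|\nabla u|^p\le Cn$. Let
$$G(x)y=\delta^{-1/p}\chi_{(0,\delta)}(x_N)\,\langle v(x'),y\rangle\,e_1.$$
Averaging the translates of (5.1) gives $\mathcal M(G)\le C$ for every $\delta>0$. As $\delta\to0$, $\int|Gu|^p\,dx$ tends to the left side of (5.2). Thus $\mathcal B(G)\ge cn^{p-1}$ for small $\delta$. ∎

## 6. Carleson measures for Dirichlet spaces

Let $0\le\alpha<1$. We use the equivalent norm on $\mathcal D_\alpha$ whose reproducing kernel is
$$k(z,w)=(1-z\bar w)^{-\alpha}\quad(\alpha>0),\qquad k(z,w)=1+\log\frac1{1-z\bar w}\quad(\alpha=0).$$
For $0<t\le2$, let $\Phi(t)=t^{-\alpha}$ in the first case and $\Phi(t)=1+\log(1/t)$ in the second. Since $|\arg(1-z\bar w)|<\pi/2$,
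$$\operatorname{Re}k(z,w)\asymp|k(z,w)|\asymp\Phi(|1-z\bar w|).\tag{6.1}$$

*Proof of Theorem 1.3.* **Upper bound.** We use the tree model of Arcozzi, Rochberg and Sawyer [1]. Assume $\mathcal M_\alpha(W)\le1$. By monotone convergence, we may also assume that $W$ has compact support in $\mathbb D$. Write $dW=G^*G\,d\mu$ with $\mu=\operatorname{tr}W$.

For a dyadic arc $Q$ of normalized length $|Q|$, put
$$S_Q=\{re^{it}\mid e^{it}\in Q,\ 1-|Q|\le r<1\},\qquad B_Q=\{z\in S_Q\mid|z|<1-|Q|/2\}.$$
Let $T$ consist of enough generations of arcs for the disjoint sets $B_Q$ to cover $\operatorname{supp}W$. Set $c_Q=|Q|^\alpha$, and let $\rho_Q(y)^2=\langle W(B_Q)y,y\rangle$ for $y\in\mathbb C^d=\mathbb R^{2d}$.

Let $|e|=1$, $\sigma=\langle We,e\rangle$, and $g\ge0$ with $\|g\|_{L^2(\sigma)}\le1$. If $z,w\in S_Q$, then $|1-z\bar w|\le C|Q|$. Hence, by (6.1) and duality,
$$\sum_Q|Q|^{-\alpha}\Big(\int_{S_Q}g\,d\sigma\Big)^2\le C\iint\operatorname{Re}k(z,w)\,g(z)g(w)\,d\sigma(z)\,d\sigma(w)=C\Big\|\int k(\cdot,w)g(w)\,d\sigma(w)\Big\|_\alpha^2\le C.$$
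As in Step 1 of the proof of Theorem 4.1, this gives (H) for $p=2$, up to a constant factor. In particular, $\rho_Q(y)^2\le C|Q|^\alpha|y|^2$.

Choose $z_Q\in B_Q$, with $z_Q=0$ at the root. Let $B_Q^*$ be the hyperbolic disc about $z_Q$ of a large fixed radius. These discs have bounded overlap, and $1-|z|\asymp|Q|$ on $B_Q^*$. The mean value property of $f'$ gives, for every holomorphic vector-valued $f$,
$$|f(z)-f(z_Q)|^2\le C\int_{B_Q^*}|f'|^2\,dA,\qquad z\in B_Q\cup\{z_{\hat Q}\}.\tag{6.2}$$

Put $\xi_Q=f(z_Q)-f(z_{\hat Q})$, and $\xi_Q=f(0)$ at the root. Then $\mathcal I\xi(Q)=f(z_Q)$, and $\sum c_Q|\xi_Q|^2\le C\|f\|_\alpha^2$ by (6.2). Theorem 3.1 yields
$$\sum_Q\int_{B_Q}|G(z)f(z_Q)|^2\,d\mu(z)\le CL_d\|f\|_\alpha^2.$$
To estimate the remainder, we freeze $z$ as in [4] and apply (6.2) to the function $G(z)f(\cdot)$:
$$\int_{B_Q}|G(z)(f(z)-f(z_Q))|^2\,d\mu(z)\le C\int_{B_Q^*}\rho_Q(f')^2\,dA\le C|Q|^\alpha\int_{B_Q^*}|f'|^2\,dA.$$
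The sum of these terms is at most $C\|f\|_\alpha^2$. Therefore $\mathcal B_\alpha(W)\le CL_d$.

**Lower bound.** Let $n+1=\lfloor\log_2(d+1)\rfloor$, and set
$$\theta=\frac{1+\alpha}2,\qquad t=\frac2\theta,\qquad r=\frac2{1-\theta}.$$
Then $r\ge4$ and $1/t+1/r=1/2$. Let $\ell_j=2^{-1-j\theta/\alpha}$ if $\alpha>0$, and $\ell_j=\exp(-4\cdot2^{j/2})$ if $\alpha=0$. In both cases $\sup_j\ell_{j+1}/\ell_j<1/2$ and $\Phi(\ell_j)\asymp2^{j\theta}$.

Starting from $[0,\ell_0]$, perform $n$ steps of the Cantor construction, keeping in each interval of length $\ell_j$ its two end intervals of length $\ell_{j+1}$. Let $X$ be the set of points $(1-\ell_n)e^{ix}$, where $x$ is the left endpoint of an interval of generation $n$. Let $\mu$ be the uniform probability measure on $X$. We identify an interval $Q$ of generation $j(Q)$ with the corresponding subset of $X$, so that $\mu(Q)=2^{-j(Q)}$.

If the smallest interval containing $z,w\in X$ has generation $j$, then $|1-z\bar w|\asymp\ell_j$. By (6.1),
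$$\operatorname{Re}k(z,w)\asymp|k(z,w)|\asymp2^{j\theta}.\tag{6.3}$$
Thus $k$ is uniformly bounded in weak $L^{1/\theta}(\mu)$ in each variable. By (d), its integral operator maps $L^{t'}(\mu)$ to $L^t(\mu)$. By duality,
$$\|\phi\|_{L^t(\mu)}\le C\|\phi\|_\alpha\qquad\forall\phi\in\mathcal D_\alpha.\tag{6.4}$$

There are $2^{n+1}-1\le d$ intervals. Choose orthonormal $e_Q\in\mathbb R^d$, and define
$$v=\sum_Q2^{j(Q)/r}\chi_Q\,e_Q,\qquad W=(v\otimes v)\,\mu.$$
For a unit vector $e\in\mathbb C^d$, put
$$A_j=2^{j/r}\sum_{j(Q)=j}|\langle e_Q,e\rangle|\chi_Q,\qquad b_j^2=\sum_{j(Q)=j}|\langle e_Q,e\rangle|^2.$$
Then $\|A_j\|_\infty\le2^{j/r}b_j$. Since $r/2\ge2$, we also have $\|A_j\|_{r/2}\le2^{-j/r}b_j$. Consequently,
$$\|\langle v,e\rangle\|_r^2\le\sum_{i,j}\|A_iA_j\|_{r/2}\le\sum_{i,j}2^{-|i-j|/r}b_ib_j\le C.$$
With (6.4) and Hölder's inequality, this gives $\mathcal M_\alpha(W)\le C$.

Now take $f=\int k(\cdot,w)v(w)\,d\mu(w)$. The reproducing property gives
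$$\|f\|_\alpha^2=\int\langle f,v\rangle\,d\mu\le\mathcal B_\alpha(W)^{1/2}\|f\|_\alpha.$$
Therefore, by (6.3),
$$\mathcal B_\alpha(W)\ge\|f\|_\alpha^2=\sum_Q2^{2j(Q)/r}\iint_{Q\times Q}\operatorname{Re}k\,d\mu\,d\mu\ge c\sum_{j=0}^n2^j\,2^{j(1-\theta)}\,2^{j\theta}\,4^{-j}=c(n+1).$$
Since $n+1\asymp L_d$, the proof is complete. ∎

## Appendix A. An auxiliary lemma for $p<2$

We keep the notation of Step 2 in the proof of Theorem 4.1, and let $F$ be given by (3.1). In this setting $\nu$ is carried by the leaves, and
$$\tau_Q^{p-1}=\ell(Q)^{sp}\,\nu(Q)/|Q|.\tag{A.1}$$

**Lemma A.1.** *If $1<p<2$, then $[F]\le C\|f\|_{L^p(Q_0)}$.*

*Proof.* **Step 1: stopping cubes.** We use the standard construction of principal cubes. Let $\mathcal S\subset T$ be the smallest family that contains $Q_0$ and, with each $S$, the maximal cubes $Q\subsetneq S$ satisfying
$$\langle|f|\rangle_Q>4\langle|f|\rangle_S\qquad\text{or}\qquad\nu(Q)/|Q|>4\nu(S)/|S|.$$
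These cubes cover at most half of $S$. Put
$$\lambda_S=\max_{Q\in T,\,Q\supseteq S}\langle|f|\rangle_Q,\qquad b_S=|S|^{1/p}\lambda_S.$$
The uncovered parts of the cubes $S$ are disjoint, and $\lambda_S$ is bounded on $S$ by the dyadic maximal function of $f$. Hence
$$\sum_{S\in\mathcal S}b_S^p\le C\int_{Q_0}|f|^p\,dx.\tag{A.2}$$

Let $\mathcal C(S)$ be the family of cubes $Q$ for which $S$ is the smallest member of $\mathcal S$ containing $Q$. Then
$$|f_Q|\le8\lambda_S\quad\text{for }Q\in\mathcal C(S),\qquad\sum_{Q\in\mathcal C(S)}|Q||f_Q|^2\le C|S|\lambda_S^2.\tag{A.3}$$
For the second estimate, note that $\sum_{Q:\,\hat Q\in\mathcal C(S)}f_Q\chi_Q$ is a sum of orthogonal martingale differences, and telescopes to a function bounded by $(2^{N+2}+1)\lambda_S\chi_S$.

Set $H^S=\sum_{Q\in\mathcal C(S)}F^Q$, so that $F=\sum_SH^S$.

**Step 2: $[H^S]\le Cb_S$.** Let $J$ be an interval of length $\tau$. For $h\le\tau$, the function $(\chi_J)_h$ is bounded by $1$ and supported on a set of measure at most $4h$. For $h>\tau$, it is bounded by $\tau/h$ and supported on a set of measure at most $3h$. By (3.2) and (4.3),
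$$\|F^Q_h\|^p\le C\gamma(h/\tau_Q)^p|Q||f_Q|^p,\qquad\gamma(r):=\min\{r^{1/p},r^{-1/p'}\}.\tag{A.4}$$

For $j\in\mathbb Z$, let
$$\mathcal C_j=\{Q\in\mathcal C(S)\mid2^j\le\tau_Q<2^{j+1}\},\qquad\sigma_j^2=\sum_{Q\in\mathcal C_j}|Q||f_Q|^2.$$
Let $\mathcal C_{j,i}$ consist of the cubes of $\mathcal C_j$ with exactly $i$ strict ancestors in $\mathcal C_j$. The cubes of $\mathcal C_{j,i}$ are pairwise disjoint. If $Q\in\mathcal C_{j,i}$ lies in $R\in\mathcal C_{j,0}$, then $\ell(Q)\le2^{-i}\ell(R)$, and (A.1) gives
$$|Q|\le C2^{-spi}\,|R|\,\nu(Q)/\nu(R).$$
Thus the total volume of $\mathcal C_{j,i}$ is at most $C2^{-spi}|S|$. By (A.4), disjointness and Hölder's inequality,
$$\Big\|\sum_{Q\in\mathcal C_{j,i}}F^Q_h\Big\|\le C\gamma(2^{-j}h)\,\big(2^{-spi}|S|\big)^{\frac1p-\frac12}\,\sigma_j.$$
Since $p<2$, we can sum over $i$ and obtain
$$\|H^S_h\|\le C|S|^{\frac1p-\frac12}\sum_j\gamma(2^{-j}h)\,\sigma_j.$$
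Both $\sum_j\gamma(2^{-j}h)$ and $\int_0^\infty\gamma(h)\,dh/h$ are bounded by a constant. The Cauchy–Schwarz inequality and (A.3) therefore give
$$[H^S]^2\le C|S|^{\frac2p-1}\sum_j\sigma_j^2\le Cb_S^2.$$

**Step 3: summation over $S$.** For a leaf $x\le S$, let $J^S(x)$ be the union of the intervals $J_Q$ with $x\le Q\in\mathcal C(S)$. It is an interval containing $J_S$, and $H^S(x,\cdot)$ vanishes outside it. For fixed $x$, the intervals $J^S(x)$ are pairwise disjoint.

If $Q\in\mathcal C(S)$ lies $m$ generations below $S$, then $\tau_Q^{p-1}\le4\cdot2^{-spm}\tau_S^{p-1}$ by (A.1). Together with (4.3) and (A.3), this shows that
$$\tau_S\le|J^S(x)|\le C\tau_S,\qquad\int|H^S(x,t)|\,dt\le C\ell(S)^s\lambda_S.\tag{A.5}$$

Define
$$\bar H^S(x,t)=\frac{\chi_{J_S}(t)}{\tau_S}\int H^S(x,t')\,dt',\qquad D^S=H^S-\bar H^S.$$
Since $\nu(S)\tau_S^{1-p}(\ell(S)^s\lambda_S)^p=b_S^p$, we have $\|\bar H^S\|\le Cb_S$. The functions $\bar H^S$ have disjoint supports, so Lemma 2.1 and Step 2 yield
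$$\Big[\sum_S\bar H^S\Big]^p\le C\sum_Sb_S^p,\qquad[D^S]\le Cb_S.\tag{A.6}$$

Fix $h>0$. If $D_h^S(x,t)\ne0$, then $J^S(x)$ meets $[t-2h,t]$. For given $(x,t)$, this happens for at most four cubes $S$ with $\tau_S\ge h$. Hence
$$\Big\|\sum_{\tau_S\ge h}D_h^S\Big\|^p\le C\sum_{\tau_S\ge h}\|D_h^S\|^p.$$

For the remaining cubes we use the primitives $V^S(x,t)=\int_{-\infty}^tD^S(x,t')\,dt'$. As $D^S(x,\cdot)$ has mean zero, $V^S(x,\cdot)$ vanishes outside $J^S(x)$. So the $V^S$ have disjoint supports, and $\|V^S\|\le C\tau_Sb_S$ by (A.5). From (2.2) we obtain
$$\Big\|\sum_{\tau_S<h}D_h^S\Big\|^p\le\Big(\frac4h\Big)^p\Big\|\sum_{\tau_S<h}V^S\Big\|^p\le C\sum_{\tau_S<h}\Big(\frac{\tau_Sb_S}h\Big)^p.$$

Let $a_S(h)=\|D_h^S\|$ for $h\le\tau_S$, and $a_S(h)=\tau_Sb_S/h$ for $h>\tau_S$. We have shown that $\|\sum_SD_h^S\|^p\le C\sum_Sa_S(h)^p$. By (A.6), $\int_0^\infty a_S(h)^2\,dh/h\le Cb_S^2$. Minkowski's inequality in $L^{2/p}(dh/h)$ now gives
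$$\Big[\sum_SD^S\Big]^p\le C\sum_Sb_S^p.$$
Combining this with (A.6) and (A.2) proves the lemma. ∎
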